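# The action of a derivation on Ext is ordinary functoriality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suárez-Álvarez proved that a derivation acts canonically on the Ext groups of a module with a compatible operator. He deduced that the Gerstenhaber bracket $HH^1\times HH^n\to HH^n$ can be computed on any projective bimodule resolution. We give a simpler proof, based on a formula for the action that involves no choices: apply the jet functor to an extension, pull back, and push out. The theorem is then read off from one composite of chain maps. No homotopy is constructed, and no two projective resolutions are compared.

## 1. The theorem

Fix a commutative ring $k$. Algebras are associative unital $k$-algebras, and all maps are $k$-linear.

Let $\delta$ be a derivation of an algebra $R$. A *$\delta$-operator* on a left $R$-module $M$ is a map $f:M\to M$ such that
$$f(am)=\delta(a)m+af(m).$$
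A *$\delta$-lifting* of $f$ to a projective resolution $\varepsilon:P\to M$ is a family of $\delta$-operators $f_n:P_n\to P_n$ with $\varepsilon f_0=f\varepsilon$ and $df_n=f_{n-1}d$. We write $\operatorname{cl}(\varphi)\in\operatorname{Ext}^n_R(M,N)$ for the class of a cocycle $\varphi\in\operatorname{Hom}_R(P_n,N)$.

**Theorem.** *Let $f$ and $g$ be $\delta$-operators on left $R$-modules $M$ and $N$.*

**(a)** *The operator $f$ has a $\delta$-lifting to every projective resolution of $M$.*

**(b)** *For each $n\ge0$ there is a linear endomorphism $\nabla$ of $\operatorname{Ext}^n_R(M,N)$, depending only on $\delta$, $f$ and $g$, such that*
$$\nabla\operatorname{cl}(\varphi)=\operatorname{cl}(g\varphi-\varphi f_n)$$
*for every projective resolution $P\to M$, every $\delta$-lifting $f_\bullet$ and every cocycle $\varphi:P_n\to N$.*

**(c)** *Let $A$ be an algebra that is projective over $k$, and let $\delta$ be a derivation of $A$. Give $A^e=A\otimes A^{\mathrm{op}}$ the derivation $\delta^e=\delta\otimes1+1\otimes\delta$, so that $\delta$ is a $\delta^e$-operator on $A$. Then the Gerstenhaber bracket on $HH^\bullet(A)=\operatorname{Ext}^\bullet_{A^e}(A,A)$ satisfies*
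$$[\delta,\operatorname{cl}(\varphi)]=\operatorname{cl}(\delta\varphi-\varphi\delta_n)$$
*for every projective bimodule resolution $P\to A$, every $\delta^e$-lifting $\delta_\bullet$ of $\delta$ and every cocycle $\varphi:P_n\to A$.*

### Previous work

For $(N,g)=(M,f)$, this is the main result of Suárez-Álvarez [SA, §1.4, Theorem A and §2.2]. Accounts of it appear in [W, Chapter 6] and [HL, §2.3]. The version of (b) with two modules is due to Kordon and Lambre [KL, §2.2].

The simplest earlier proof I know is that of [SA], which [KL] also follows. It builds liftings with a dual basis and defines an operator separately for each resolution and lifting. It then shows that these operators agree. For a comparison map $\alpha$ between two resolutions, the defect $\alpha f'_\bullet-f_\bullet\alpha$ is shown to be $R$-linear and null-homotopic.

There are also descriptions of the whole bracket, which need more machinery. Negron and Witherspoon [NW] and Volkov [V] use diagonal maps and homotopies. Schwede [S] uses loops in categories of extensions, and Keller [K] uses derived Picard groups.

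### What is new

The contribution is the proof, together with the formula on which it rests. For an $n$-fold extension $E$ of $M$ by $N$, we show that
$$\nabla[E]=\big[(r_g)_*\,(s_f)^*\,JE\big].\tag{1}$$
Here $J$ is an exact functor, and $s_f:M\to JM$ and $r_g:JN\to N$ are module maps, all defined below. The right side mentions no projective resolution and no lifting, so independence of these choices needs no separate argument.

The functor $J$ is classical. It is the first jet functor along $\delta$, called prolongation in differential algebra [O]. The idea that a connection is a splitting of a jet sequence goes back to Atiyah [A]. To my knowledge, formula (1) has not been used before to prove this theorem.

## 2. The proof

### The meaning of cl

We use one standard fact: the description of the canonical isomorphism that occurs in the statement of the theorem [M, Chapter III, Theorem 6.4].

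For $n\ge1$, an element of $\operatorname{Ext}_R^n(M,N)$ is the Yoneda class $[E]$ of an exact sequence
$$E:\quad 0\to N\to E_{n-1}\to\cdots\to E_0\to M\to0,$$
in which $N$ is placed in degree $n$. If $P\to M$ is a projective resolution, there is an $R$-linear chain map $c:P\to E$ over $\mathrm{id}_M$. The canonical isomorphism $H^n\operatorname{Hom}_R(P,N)\cong\operatorname{Ext}^n_R(M,N)$ is given by
$$\operatorname{cl}(c_n)=[E]\qquad\text{for any such }c.\tag{2}$$
In degree zero it is given by $\operatorname{cl}(u\varepsilon)=u$ for $u\in\operatorname{Hom}_R(M,N)$.

### Jets

For a left $R$-module $X$, let $JX$ be $X\oplus X$ with the action
$$a\cdot(x,y)=(ax,\ \delta(a)x+ay).$$
This is a module by the Leibniz rule. For a module map $\varphi$, put $J\varphi=\varphi\oplus\varphi$. The functor $J$ is exact, since on underlying $k$-modules it is $X\mapsto X\oplus X$.

For a map $h:X\to X$, define
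$$s_h:X\to JX,\quad x\mapsto(x,hx),\qquad\qquad r_h:JX\to X,\quad(x,y)\mapsto hx-y.$$
For each of these two maps, $R$-linearity is exactly the equation $h(ax)=\delta(a)x+ah(x)$. So each is a module map if and only if $h$ is a $\delta$-operator.

If $h$ and $g$ are $\delta$-operators on $X$ and $N$, and $\varphi:X\to N$ is a module map, then
$$r_g\circ J\varphi\circ s_h=g\varphi-\varphi h.\tag{3}$$

### Proof of (a)

Put $P_{-1}=M$, $f_{-1}=f$, $P_{-2}=0$ and $f_{-2}=0$, and write $d$ also for $\varepsilon$. Suppose the lifting has been constructed in degrees below $n$. Consider the submodule
$$L=\ker(r_{f_{n-1}}\circ Jd)=\{(p,q)\in JP_n:\ dq=f_{n-1}dp\}.$$
Since $df_{n-1}d=f_{n-2}dd=0$, exactness shows that the first projection $L\to P_n$ is onto. As $P_n$ is projective, this projection has an $R$-linear section $p\mapsto(p,f_np)$. Then $f_n$ is a $\delta$-operator and $df_n=f_{n-1}d$. ∎

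### Proof of (b)

Take any projective resolution $P\to M$ and any $\delta$-lifting $f_\bullet$; one exists by (a). By (3), the rule $\varphi\mapsto g\varphi-\varphi f_n$ preserves $R$-linearity. It commutes with the differential of $\operatorname{Hom}_R(P,N)$ because $f_\bullet$ commutes with $d$. It therefore induces a linear endomorphism $\nabla$ of $\operatorname{Ext}^n_R(M,N)$. We compute $\nabla$ and find that the answer involves neither $P$ nor $f_\bullet$.

For $n=0$ we have $gu\varepsilon-u\varepsilon f_0=(gu-uf)\varepsilon$, so $\nabla u=gu-uf$.

For $n\ge1$, take $E$ and $c:P\to E$ as in (2). Since $J$ is exact, $JE$ is an extension of $JM$ by $JN$. Pull it back along $s_f$ and push it out along $r_g$. This gives an extension
$$E'=(r_g)_*(s_f)^*JE$$
of $M$ by $N$. Because $f_\bullet$ is a $\delta$-lifting, the composite
$$P\xrightarrow{\ s_{f_\bullet}\ }JP\xrightarrow{\ Jc\ }JE$$
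is an $R$-linear chain map over $s_f:M\to JM$. It therefore factors through the pullback $(s_f)^*JE$. Following this by the map to the pushout gives a chain map $P\to E'$ over $\mathrm{id}_M$, whose component in degree $n$ is
$$r_g\circ Jc_n\circ s_{f_n}=gc_n-c_nf_n.$$
By (2),
$$[E']=\operatorname{cl}(gc_n-c_nf_n)=\nabla[E].$$
This is formula (1), and $E'$ was built from $E$, $\delta$, $f$ and $g$ alone. ∎

### Proof of (c)

Apply (b) to the algebra $A^e$ with derivation $\delta^e$, taking $M=N=A$ and $f=g=\delta$. It remains to identify $\nabla$ with $[\delta,-]$.

The bracket is defined on the bar resolution $B_n=A^{\otimes(n+2)}$, which is projective because $A$ is projective over $k$. Put
$$D_n(a_0\otimes\cdots\otimes a_{n+1})=\sum_{i=0}^{n+1}a_0\otimes\cdots\otimes\delta(a_i)\otimes\cdots\otimes a_{n+1}.$$
By the Leibniz rule, these maps are $\delta^e$-operators and commute with multiplying two adjacent factors. Hence they form a $\delta^e$-lifting of $\delta$.

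A bimodule map $\varphi:B_n\to A$ corresponds to the Hochschild cochain $\psi(a_1,\dots,a_n)=\varphi(1\otimes a_1\otimes\cdots\otimes a_n\otimes1)$. Since $\delta(1)=0$, the map $\delta\varphi-\varphi D_n$ corresponds to
$$(a_1,\dots,a_n)\longmapsto\delta\big(\psi(a_1,\dots,a_n)\big)-\sum_{i=1}^n\psi(a_1,\dots,\delta(a_i),\dots,a_n).$$
This is Gerstenhaber's definition of $[\delta,\psi]$ in [G]. ∎

This completes the proof of the theorem.

## 3. The companion result for Tor

The same method proves the second theorem of [SA], stated in §4 of that paper. A $\delta$-operator on a right module is a map $f$ with $f(ma)=f(m)a+m\delta(a)$.

**Proposition.** *Let $f$ and $g$ be $\delta$-operators on a right $R$-module $M$ and a left $R$-module $N$. There is a canonical endomorphism of $\operatorname{Tor}^R_n(M,N)$ which, for every projective resolution $Q\to N$ and every $\delta$-lifting $g_\bullet$, is induced by*
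$$m\otimes q\longmapsto f(m)\otimes q+m\otimes g_n(q).$$

*Proof.* For a left module $X$, define
$$t_X:M\otimes_RJX\to M\otimes_RX,\qquad m\otimes(x,y)\mapsto f(m)\otimes x+m\otimes y.$$
This is well defined, because both $ma\otimes(x,y)$ and $m\otimes a(x,y)$ go to
$$f(m)\otimes ax+m\otimes\delta(a)x+m\otimes ay.$$
It is natural in $X$.

The exact sequence $0\to X\to JX\to X\to0$ shows that $J$ preserves projectives. So $JQ$ is a projective resolution of $JN$, and the left derived functors of $M\otimes_RJ(-)$ are $\operatorname{Tor}^R_n(M,J(-))$. The natural transformation $t$ thus induces the second arrow in
$$\operatorname{Tor}^R_n(M,N)\xrightarrow{\ (s_g)_*\ }\operatorname{Tor}^R_n(M,JN)\xrightarrow{\ t_*\ }\operatorname{Tor}^R_n(M,N).$$
This composite involves no choices. Since $s_{g_\bullet}:Q\to JQ$ lifts $s_g$, it is induced by $t_Q\circ(1\otimes s_{g_\bullet})$, which is the stated map. ∎

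## 4. Comparison with the earlier proof

| Step | In [SA] | Here |
|---|---|---|
| Existence of liftings | A dual-basis formula, then induction on kernels | Split one surjection in each degree |
| $R$-linearity | Checked for $f-f'$, for $f\varphi-\varphi f_n$ and for $\alpha f'_\bullet-f_\bullet\alpha$ | Built into $s_h$ and $r_h$ |
| Independence of the lifting and the resolution | A homotopy-commutativity lemma, applied twice | Visible in formula (1) |
| Identification with the bracket | Evaluation on the bar resolution | The same, since the bracket is defined there |

The classical comparison theorem underlies the canonical isomorphism (2), which is needed even to state the result. The earlier proof applies that theorem again, to the defect between two liftings. The proof in §2 uses only (2), a statement in which no derivation appears.

Formula (1) also explains the "extra" functoriality that [SA] found surprising. A $\delta$-operator is a module map into $JM$, or equally out of it, and Ext is functorial for module maps and exact functors. In the derived category, where $\operatorname{cl}(\varphi)=\varphi\varepsilon^{-1}$, the computation in (b) becomes one line:
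$$r_g\circ J(\varphi\varepsilon^{-1})\circ s_f=r_g\circ J\varphi\circ s_{f_\bullet}\circ\varepsilon^{-1}=(g\varphi-\varphi f_n)\,\varepsilon^{-1}.$$

## References

[A] M. F. Atiyah, *Complex analytic connections in fibre bundles*, Trans. Amer. Math. Soc. 85 (1957), 181–207.

[G] M. Gerstenhaber, *The cohomology structure of an associative ring*, Ann. of Math. 78 (1963), 267–288.

[HL] E. Herscovich and Z. Li, *Gerstenhaber structure on Hochschild cohomology of the Fomin–Kirillov algebra on 3 generators*, arXiv:2204.04975.

[K] B. Keller, *Hochschild cohomology and derived Picard groups*, J. Pure Appl. Algebra 190 (2004), 177–196.

[KL] F. Kordon and T. Lambre, *Lie–Rinehart and Hochschild cohomology for algebras of differential operators*, arXiv:2006.01218.

[M] S. Mac Lane, *Homology*, Springer, 1963.

[NW] C. Negron and S. Witherspoon, *An alternate approach to the Lie bracket on Hochschild cohomology*, Homology Homotopy Appl. 18 (2016), 265–285.

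[O] A. Ovchinnikov, *Differential Tannakian categories*, arXiv:0807.2497.

[S] S. Schwede, *An exact sequence interpretation of the Lie bracket in Hochschild cohomology*, J. Reine Angew. Math. 498 (1998), 153–172.

[SA] M. Suárez-Álvarez, *A little bit of extra functoriality for Ext and the computation of the Gerstenhaber bracket*, J. Pure Appl. Algebra 221 (2017), 1981–1998; arXiv:1604.06507.

[V] Y. Volkov, *Gerstenhaber bracket on the Hochschild cohomology via an arbitrary resolution*, arXiv:1610.05741.

[W] S. Witherspoon, *Hochschild Cohomology for Algebras*, Graduate Studies in Mathematics 204, Amer. Math. Soc., 2019.
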